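\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cone}{\mathscr{C}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Almost-convex cones via localization]{Isoperimetric sets inside almost-convex cones\\ via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baer and Figalli that, in an almost-convex cone, the isoperimetric sets are the sectors centered at the vertex. The proof reduces the problem to the Euclidean isoperimetric inequality by means of the localization lemma. It needs neither existence nor regularity of minimizers, and it also applies to bi-Lipschitz perturbations of non-smooth convex cones.
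\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq3$. An open set $A\subset S^{N-1}$ generates the cone
\[
\Cone_A:=\{t\xi:\ t>0,\ \xi\in A\},
\]
and by a \emph{sector} we mean a set $B_R\cap\Cone_A$, where $B_R\subset\R^N$ is the ball of radius $R$ about the origin. This note concerns the question of when sectors are the only sets of least relative perimeter for their volume.

For convex cones the answer goes back to Lions and Pacella \cite{LP}; other proofs can be found in \cite{RR,FI,CROS}. Baer and Figalli \cite{BF} showed that a small loss of convexity is allowed. They argue by contradiction. Minimizers exist by \cite{RR}, they converge to a sector by compactness and \cite{LP}, and the $\epsilon$-regularity theory up to the boundary makes them $C^1$ graphs. A Fuglede-type expansion and a study of Neumann eigenvalues then conclude the argument. Pacella and Tralli \cite{PT} shortened the proof, and generalized the result, by replacing this last step with a rigidity theorem for starshaped hypersurfaces of constant mean curvature. The existence, compactness and regularity steps remain in their proof.

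Here we estimate the perimeter of an arbitrary set directly. The point is that a convex cone lying strictly inside a half-space satisfies the sharp $L^1$ Sobolev inequality with room to spare: one may multiply the angular part of the gradient by a factor smaller than $1$, and insert a weight of small oscillation. This margin pays for the change of variables from a nearby cone, and what is left of it gives uniqueness. We use two outside results, apart from basic facts on Sobolev and $BV$ functions: the isoperimetric inequality in $\R^N$, and the localization lemma of Lov\'asz and Simonovits. In particular, we do not use the theorem of Lions and Pacella.

We keep the notation of \cite{BF}. Thus $P(E;\Cone_A)$ is the perimeter of $E$ in the open set $\Cone_A$ (see \cite{AFP}), $d_{L^\infty}$ is the Hausdorff distance on the sphere, and
\[
S_+(\eta):=\{\xi\in S^{N-1}:\ \xi_N>\eta\}.
\]
Competitors that differ by a null set are identified.

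\begin{definition}[The class $\Pi_+(\eta,r)$]
For $\eta,r>0$, a nonempty open set $A\subset\subset S_+(\eta)$ belongs to $\Pi_+(\eta,r)$ if each point of $\partial A$ lies on the boundaries of two geodesic balls of radius $r$, one contained in $A$ and the other in $S^{N-1}\setminus A$.
\end{definition}

The class is empty unless $\eta<1$ and $r<\pi/2$, which we assume from now on.

\begin{theorem}[Baer--Figalli]
\label{thm-main}
Given $N\geq3$ and $\eta,r>0$, there is $\epsilon=\epsilon(N,\eta,r)>0$ with the following property. Suppose that $A,A'\in\Pi_+(\eta,r)$, that $\Cone_A$ is convex, and that $d_{L^\infty}(\partial A',\partial A)<\epsilon$. Then, for every $m>0$, the sector of $\Cone_{A'}$ of volume $m$ is the unique minimizer of $P(\,\cdot\,;\Cone_{A'})$ among subsets of $\Cone_{A'}$ of finite perimeter and volume $m$.
\end{theorem}

\begin{remark}
{\em The ball conditions serve only to produce a map from $A$ onto $A'$ with bi-Lipschitz constant close to $1$. Whenever such a map exists, the conclusion holds with no further regularity, under an explicit bound depending only on $N$ and $\eta$ (Proposition \ref{prop-bilip}). This gives a version of the theorem for Lipschitz cones, a case left open in \cite{BF}.}
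\end{remark}

\begin{remark}
{\em The method has several sources. Localization originates with Payne and Weinberger \cite{PW}, and was carried out on the sphere by Gromov and V.~Milman \cite{GM}. Deducing isoperimetry in a cone from a comparison of its cross-section with the round sphere is an idea found in \cite{MR,Ros,Morgan}; see also \cite[Appendix B]{CEV}. The gain coming from a diameter smaller than $\pi$ is that of B\'erard, Besson and Gallot \cite{BBG}, later made sharp by E.~Milman \cite{Mil1}. Lemma \ref{lem-1d} is a weighted transport form of its one-dimensional case (compare \cite[Lemma 3.1]{CMS} and \cite[Section 4.3]{Mil2}), and the concavity used there is familiar from \cite{Bayle}. None of these results is invoked below. Our contribution is to combine these ideas into Proposition \ref{prop-sobolev} and to derive Theorem \ref{thm-main} from it.}
\end{remark}

\section{Preliminaries}

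Section 2.1 reduces inequalities on a convex subset of the sphere to inequalities on an arc. Section 2.2 maps a full meridian onto such an arc by a contraction. Section 2.3 combines the two into the Sobolev inequality on which the proof rests.

Throughout, $n:=N-1$ and $p:=N/n$. The normalized area of a cap of radius $\theta\in[0,\pi]$ in $S^{N-1}$ is
\[
F(\theta):=\int_0^\theta\sin^{n-1}s\,ds\Big/\int_0^\pi\sin^{n-1}s\,ds,
\]
and we set
\begin{equation}
\gamma=\gamma(N,\eta):=\big(1-F(\arcsin\eta)\big)^{1/n}<1.\label{eq-gamma}
\end{equation}

\subsection{Localization}

We recall the localization lemma \cite[Lemma 2.5]{LS}, \cite[Theorem 2.1]{KLS}, which is proved by repeated bisection with hyperplanes.

\begin{lemma}[Lov\'asz--Simonovits]
\label{lem-LS}
Let $G_1,G_2$ be lower semicontinuous integrable functions on $\R^n$ with positive integrals. Then there are $y_0,y_1\in\R^n$ and an affine function $\ell:[0,1]\to[0,\infty)$ such that
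\[
\int_0^1G_i\big((1-s)y_0+sy_1\big)\,\ell(s)^{n-1}\,ds>0,\qquad i=1,2.
\]
\end{lemma}

Central projection carries this statement to the sphere.

\begin{lemma}
\label{lem-arc}
Let $A\subset S_+(\eta)$ be open with $\Cone_A$ convex, and let $f_1,f_2\in C(S^{N-1})$ have positive integrals over $A$. Then there are a great circle $\xi_\theta=e\cos\theta+e'\sin\theta$ and numbers $0\leq a<b\leq\pi$ such that
\[
F(b)-F(a)\leq\gamma^n\qquad\text{and}\qquad\int_a^bf_i(\xi_\theta)\,dF(\theta)>0,\quad i=1,2.
\]
\end{lemma}

\begin{proof}
The set $\Omega:=\Cone_A\cap\{x_N=1\}$ is bounded, convex and open in the hyperplane $\{x_N=1\}$. The functions $G_i(y):=f_i(y/|y|)|y|^{-N}$ satisfy $\int_\Omega G_i=\int_Af_i>0$. Replace $G_i$ by $\min\{G_i,0\}$ on $\partial\Omega$ and by $0$ outside $\overline\Omega$, which makes it lower semicontinuous, and apply Lemma \ref{lem-LS}. The resulting segment must meet $\Omega$. Intersecting it with $\Omega$, we get a segment $\sigma\subset\Omega$ and an affine function $\ell\geq0$ on $\sigma$ with
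\[
\int_\sigma G_i\,\ell^{n-1}\,d\Haus^1>0,\qquad i=1,2.
\]
(If $y_0=y_1$, both $G_i$ are positive near this point, and we take a short segment through it and $\ell=1$.)

Extend $\ell$ to a linear form on the plane spanned by $\sigma$. After multiplying $\ell$ by a positive constant, we can choose an orthonormal basis $e,e'$ of this plane with $\ell(y)=y\cdot e'$. As $\ell\geq0$ on $\sigma$, the points of $\sigma$ are $y=|y|\xi_\theta$, with $\theta$ ranging over an interval with endpoints $0\leq a<b\leq\pi$. On $\sigma$ we have $\ell=|y|\sin\theta$ and $d\Haus^1=c|y|^2d\theta$ for a constant $c>0$. The powers of $|y|$ cancel, leaving
\[
G_i\,\ell^{n-1}\,d\Haus^1=c\,f_i(\xi_\theta)\sin^{n-1}\theta\,d\theta.
\]
Finally, $b-a\leq\operatorname{diam}S_+(\eta)=\pi-2\arcsin\eta$. Hence $a\geq\arcsin\eta$ or $b\leq\pi-\arcsin\eta$, and in both cases $F(b)-F(a)\leq\gamma^n$.
\end{proof}

\subsection{A one-dimensional contraction}

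\begin{lemma}
\label{lem-1d}
Let $0\leq a<b\leq\pi$, let $w:[a,b]\to[1,\kappa]$ be continuous, and put $M:=\int_a^bw\,dF$. The increasing map $\phi:[0,\pi]\to[a,b]$ that pushes $dF$ forward to $M^{-1}w\,dF$ is Lipschitz, with
\[
\phi'\leq\kappa\big(F(b)-F(a)\big)^{1/n}.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\pi)$, write $\phi=\phi(\theta)$, and set $s:=M/\kappa\leq F(b)-F(a)\leq1$. By definition,
\begin{equation}
\int_a^\phi w\,dF=MF(\theta),\qquad\int_\phi^bw\,dF=M\big(1-F(\theta)\big).\label{eq-phi}
\end{equation}
Since $w\leq\kappa$, it follows that $F(\phi)\geq sF(\theta)$ and $1-F(\phi)\geq s(1-F(\theta))$. In other words,
\[
F(\phi)=sF(\theta)+(1-s)\zeta\qquad\text{for some }\zeta\in[0,1].
\]
The nonnegative function $\sin^n\circ F^{-1}$ is concave on $[0,1]$, because its derivative is a positive multiple of $\cos\circ F^{-1}$. Therefore $\sin^n\phi\geq s\sin^n\theta$. Differentiating \eqref{eq-phi} and using $w\geq1$, we find
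\[
\phi'(\theta)=\frac{M}{w(\phi)}\Big(\frac{\sin\theta}{\sin\phi}\Big)^{n-1}\leq Ms^{-(n-1)/n}=\kappa s^{1/n}.\qedhere
\]
\end{proof}

\subsection{A refined Sobolev inequality}

We split gradients into radial and angular parts, $\nabla v=(\partial_\rho v)\,x/|x|+\nabla_\tau v$ with $\nabla_\tau v\perp x$, and for $q>0$ we write
\[
|\nabla v|_q:=\sqrt{|\partial_\rho v|^2+q^2|\nabla_\tau v|^2}.
\]
The isoperimetric inequality in $\R^N$ will be used in its functional form \cite{FF}: every compactly supported Lipschitz function $V$ satisfies
\begin{equation}
\int_{\R^N}|\nabla V|\,dx\geq N|B_1|^{1/N}\|V\|_{L^p(\R^N)}.\label{eq-euclid}
\end{equation}

\begin{proposition}
\label{prop-sobolev}
Let $A\subset S_+(\eta)$ be open with $\Cone_A$ convex, and let $w:\Cone_A\to[1,\kappa]$ be measurable and $0$-homogeneous. Then every $v\in W^{1,1}(\Cone_A)$ satisfies
\begin{equation}
\int_{\Cone_A}|\nabla v|_{\kappa\gamma}\,w\,dx\geq N\Big(\int_{B_1\cap\Cone_A}w\,dx\Big)^{1/N}\Big(\int_{\Cone_A}|v|^p\,w\,dx\Big)^{1/p}.\label{eq-sobolev}
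\end{equation}
\end{proposition}

\begin{proof}
Restrictions of functions in $C^1_c(\R^N)$ are dense in $W^{1,1}(\Cone_A)$, as the cone is convex, so by Fatou's lemma we may take $v\in C^1_c(\R^N)$. By dominated convergence we may then assume that $w$ comes from a continuous function $S^{N-1}\to[1,\kappa]$. Define continuous functions on the sphere by
\[
f(\xi):=N\int_0^\infty|v(t\xi)|^p\,t^n\,dt,\qquad g(\xi):=\int_0^\infty|\nabla v|_{\kappa\gamma}(t\xi)\,t^n\,dt.
\]
In polar coordinates, \eqref{eq-sobolev} reads $\langle g\rangle\geq\langle f\rangle^{1/p}$, where $\langle\cdot\rangle$ is the average over $A$ with respect to $w\,d\Haus^n$.

Suppose this is false. Multiplying $v$ by a constant, we can arrange that $\langle g\rangle<1<\langle f\rangle$. Apply Lemma \ref{lem-arc} to $(1-g)w$ and $(f-1)w$, and then Lemma \ref{lem-1d} to the weight $\theta\mapsto w(\xi_\theta)$ on $[a,b]$. We obtain a Lipschitz map $\phi$ with $0\leq\phi'\leq\kappa\gamma$ and
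\begin{equation}
\int_0^\pi g(\xi_{\phi(\theta)})\,dF(\theta)<1<\int_0^\pi f(\xi_{\phi(\theta)})\,dF(\theta).\label{eq-needle}
\end{equation}

Now let $\theta(x)\in[0,\pi]$ be the angle between $x\in\R^N$ and the positive $x_N$-axis, and consider the axially symmetric function
\[
V(x):=v\big(|x|\,\xi_{\phi(\theta(x))}\big).
\]
It is Lipschitz with compact support. Its radial derivative is $\partial_\rho v$, and its angular gradient has length at most $\phi'\,|\nabla_\tau v|$, both evaluated at $|x|\,\xi_{\phi(\theta(x))}$. Thus $|\nabla V|\leq|\nabla v|_{\kappa\gamma}$ at corresponding points. Since $\theta$ has distribution $dF$ on each sphere about the origin, \eqref{eq-needle} gives
\begin{align*}
\int_{\R^N}|\nabla V|\,dx&\leq N|B_1|\int_0^\pi g(\xi_{\phi(\theta)})\,dF(\theta)<N|B_1|,\\
\int_{\R^N}|V|^p\,dx&=|B_1|\int_0^\pi f(\xi_{\phi(\theta)})\,dF(\theta)>|B_1|.
\end{align*}
This contradicts \eqref{eq-euclid}.
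\end{proof}

\section{Proof of Theorem \ref{thm-main}}

We first pass from $\Cone_A$ to its bi-Lipschitz images, and then check that the cones in Theorem \ref{thm-main} are such images. A bijection is called \emph{$L$-bi-Lipschitz} if it and its inverse are $L$-Lipschitz for the Euclidean distance.

\begin{proposition}
\label{prop-bilip}
Let $A\subset S_+(\eta)$ be open with $\Cone_A$ convex, and let $\Phi$ be an $L$-bi-Lipschitz map of $A$ onto an open set $A'\subset S^{N-1}$. If
\[
q:=L^{2N-1}\gamma<1,
\]
then each sector of $\Cone_{A'}$ is the unique minimizer of $P(\,\cdot\,;\Cone_{A'})$ among subsets of $\Cone_{A'}$ of the same volume.
\end{proposition}

\begin{proof}
The map $T(t\xi):=t\Phi(\xi)$ sends $\Cone_A$ onto $\Cone_{A'}$ and preserves $|x|$. It is $L$-bi-Lipschitz, because $|t\xi-s\zeta|^2=(t-s)^2+ts|\xi-\zeta|^2$ for unit vectors $\xi,\zeta$. Its Jacobian $J$ is $0$-homogeneous, with values in $[L^{-n},L^n]$. If $u\in W^{1,1}(\Cone_{A'})$ is smooth, then $v:=u\circ T\in W^{1,1}(\Cone_A)$ satisfies, almost everywhere,
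\[
\partial_\rho v=(\partial_\rho u)\circ T,\qquad|\nabla_\tau v|\leq L\,|\nabla_\tau u|\circ T.
\]
Apply Proposition \ref{prop-sobolev} with $w=L^nJ$ and $\kappa=L^{2n}$, noting that $L\kappa\gamma=q$. After a change of variables we get
\[
\int_{\Cone_{A'}}|\nabla u|_q\,dx\geq N|B_1\cap\Cone_{A'}|^{1/N}\|u\|_{L^p(\Cone_{A'})}.
\]
Since $|\nabla u|^2=|\nabla u|_q^2+(1-q^2)|\nabla_\tau u|^2$, the triangle inequality for $\R^2$-valued integrals yields
\begin{equation}
\|\nabla u\|_{L^1}^2\geq\Big(N|B_1\cap\Cone_{A'}|^{1/N}\|u\|_{L^p}\Big)^2+(1-q^2)\|\nabla_\tau u\|_{L^1}^2,\label{eq-gain}
\end{equation}
with all norms taken on $\Cone_{A'}$.

Let $E\subset\Cone_{A'}$ have finite perimeter and volume $m\in(0,\infty)$, and let $K$ be the sector of volume $m$, so that $P(K;\Cone_{A'})=N|B_1\cap\Cone_{A'}|^{1/N}m^{1/p}$. By \cite[Theorem 3.9]{AFP} there are smooth functions $u_k\in W^{1,1}(\Cone_{A'})$, converging to $\chi_E$ in $L^1$ and almost everywhere, with $\|\nabla u_k\|_{L^1}\to P(E;\Cone_{A'})$. By \eqref{eq-gain} and Fatou's lemma,
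\begin{equation}
P(E;\Cone_{A'})^2\geq P(K;\Cone_{A'})^2+(1-q^2)\limsup_{k\to\infty}\|\nabla_\tau u_k\|_{L^1}^2.\label{eq-final}
\end{equation}
Hence $K$ is a minimizer.

If $E$ is also a minimizer, then $\nabla_\tau u_k\to0$ in $L^1$. As $A'$ is connected, $\chi_E$ is then a function of $|x|$ alone. So $E$ is a union of shells, and
\[
P(E;\Cone_{A'})=\Haus^n(A')\sum_jt_j^n,
\]
where the $t_j>0$ are the radii at which $\chi_E$ jumps. This sum is finite and $0<m<\infty$, so there is a largest such radius $R$, and $E\subset B_R$. Then
\[
P(B_R;\Cone_{A'})\leq P(E;\Cone_{A'})=P(K;\Cone_{A'}),
\]
which means that $B_R\cap\Cone_{A'}\subset K$. Thus $E\subset K$, and $E=K$ because the volumes agree.
\end{proof}

\begin{lemma}
\label{lem-shear}
For each $L>1$ there is $\epsilon=\epsilon(L,\eta,r)>0$ such that, if $A,A'\in\Pi_+(\eta,r)$, $\Cone_A$ is convex and $d_{L^\infty}(\partial A',\partial A)<\epsilon$, then there is an $L$-bi-Lipschitz map of $A$ onto $A'$.
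\end{lemma}

\begin{proof}
By the ball conditions, both cones have $C^1$ boundary away from the origin. Let $\nu$ and $\nu'$ be their outer unit normals, which are orthogonal to the position vector. We take $\epsilon<\eta$, and write $C$ for constants depending only on $r$.

\smallskip
\emph{Step 1: the normals are close.} We claim that
\begin{equation}
|\nu(y)-\nu'(x)|^2\leq C\big(\epsilon+|x-y|\big)\qquad\text{for }x\in\partial A',\ y\in\partial\Cone_A\setminus\{0\}.\label{eq-normals}
\end{equation}
Write $\nu=\nu(y)$ and $\nu'=\nu'(x)$. By convexity, $\xi\cdot\nu\leq0$ on $\overline A$, so the cap $\{\xi\in S^{N-1}:\xi\cdot\nu>\epsilon\}$ misses $\partial A'$. This cap is connected and too large to fit in $S_+(\eta)$, so it misses $A'$. In particular it is disjoint from the interior ball at $x$, whose center is $c=x\cos r-\nu'\sin r$. Hence
\[
c\cdot\nu\leq\cos(r+\arccos\epsilon)\leq2\epsilon-\sin r.
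\]
Since $y\cdot\nu=0$, we obtain
\[
(1-\nu\cdot\nu')\sin r=\sin r+c\cdot\nu-(x-y)\cdot\nu\,\cos r\leq2\epsilon+|x-y|,
\]
which is \eqref{eq-normals}.

\smallskip
\emph{Step 2: both cones are epigraphs.} Let $o$ be the center of a ball of radius $r$ contained in $A$. Convexity gives $o\cdot\nu\leq-\sin r$ everywhere. If $\epsilon$ is small, \eqref{eq-normals} then gives $o\cdot\nu'\leq-\frac12\sin r$ everywhere.

Consequently a line $t\mapsto z+to$, with $z\in o^\perp\setminus\{0\}$, can meet $\partial\Cone_{A'}$ only by entering the cone transversally, and so it does this at most once. Some such line meets the cone and remains in it afterwards, so $o\in\overline{A'}$. In fact $o\in A'$, since otherwise $o\cdot\nu'(o)=0$. On the other hand $-o\notin\overline{A'}$. Therefore every such line crosses $\partial\Cone_{A'}$ exactly once, and
\[
\Cone_{A'}=\{z+to:\ z\in o^\perp,\ t>h_{A'}(z)\}.
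\]
The function $h_{A'}$ is positively $1$-homogeneous and, by the implicit function theorem, it is $C^1$ away from $0$, with
\begin{equation}
\nabla h_{A'}(z)=o-\frac{\nu'}{o\cdot\nu'},\qquad\nu'=\nu'\big(z+h_{A'}(z)o\big).\label{eq-gradient}
\end{equation}
The same holds for $\Cone_A$, with a function $h_A$. Both functions are $C$-Lipschitz.

\smallskip
\emph{Step 3: a shear.} Let $x=z+h_{A'}(z)o\in\partial A'$ and $y:=z+h_A(z)o$. The function $z+to\mapsto t-h_A(z)$ is $C$-Lipschitz and vanishes on $\partial A$. Evaluating it at $x$ gives $|x-y|\leq C\epsilon$. By \eqref{eq-normals} and \eqref{eq-gradient}, the difference $h:=h_{A'}-h_A$ satisfies $|\nabla h(z)|\leq\delta:=C\sqrt\epsilon$. By homogeneity this holds for all $z\neq0$, so $h$ is $\delta$-Lipschitz. We may assume $\delta<1$.

The shears $\Psi_\pm(z+to):=z+(t\pm h(z))o$ are inverse to each other, positively $1$-homogeneous and $(1+\delta)$-Lipschitz. Moreover $\Psi_+(\Cone_A)=\Cone_{A'}$, and $|\Psi_\pm|\geq1-\delta$ on $S^{N-1}$. The map $x\mapsto x/|x|$ is $(1-\delta)^{-1}$-Lipschitz on $\{|x|\geq1-\delta\}$. Hence $\Phi:=\Psi_+/|\Psi_+|$, whose inverse on the sphere is $\Psi_-/|\Psi_-|$, maps $A$ onto $A'$ and is $\frac{1+\delta}{1-\delta}$-bi-Lipschitz. This constant is at most $L$ when $\epsilon$ is small.
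\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-gamma} we can fix $L=L(N,\eta)>1$ with $L^{2N-1}\gamma<1$. Take $\epsilon$ from Lemma \ref{lem-shear} and apply Proposition \ref{prop-bilip}.
\end{proof}

We end with two comments on the scope of the argument.

\begin{enumerate}
\item The proof is quantitative. By lower semicontinuity of the total variation, \eqref{eq-final} implies
\[
P(E;\Cone_{A'})^2-P(K;\Cone_{A'})^2\geq(1-q^2)\bigg(\int_{\partial^*E\cap\Cone_{A'}}\sqrt{1-\Big(\nu_E\cdot\frac{x}{|x|}\Big)^2}\,d\Haus^{N-1}\bigg)^2,
\]
where $\partial^*E$ is the reduced boundary of $E$ and $\nu_E$ is its unit normal.

\item Convexity enters in an essential way in Lemma \ref{lem-arc}, where it ensures that a segment meets $\Omega$ in a single interval. For this reason we do not recover the more general theorem of \cite{PT}, in which the reference cone is only assumed to have sectors as its unique isoperimetric sets. It would be interesting to know whether all such cones, with cross-section in $\Pi_+(\eta,r)$, satisfy \eqref{eq-gain} for some $q<1$.
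\end{enumerate}

\end{document}
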